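\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{fullpage}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[equation]{Remark}
\renewcommand{\theenumi}{\alph{enumi}}

\newcommand{\B}{\mathcal B}
\newcommand{\C}{\mathcal C}
\newcommand{\D}{\mathcal D}
\newcommand{\E}{\mathcal E}
\newcommand{\G}{\mathcal G}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\T}{\mathcal T}
\newcommand{\Z}{\mathcal Z}
\newcommand{\TY}{\mathcal{TY}}
\newcommand{\F}{\mathbb F}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\one}{\mathbf 1}
\newcommand{\ot}{\otimes}
\newcommand{\rev}{\mathrm{rev}}
\DeclareMathOperator{\FPdim}{FPdim}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Stab}{Stab}
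\DeclareMathOperator{\id}{id}

\begin{document}

\title[Modular categories of dimension $pq^4$ and $p^2q^2$]
{A short proof of the corrected classification of integral modular
categories of dimension $pq^4$ and $p^2q^2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bruillard et al.\ stated a classification of integral modular categories of
dimension $pq^4$ and $p^2q^2$, for distinct primes $p$ and $q$. We give a short
proof of their assertions on dimensions $pq^4$ and $4q^2$. Their remaining
assertion, that every such category of odd dimension $p^2q^2$ is
group-theoretical, is false, as Galindo, Plavnik and Rowell showed. We prove
the corrected statement, counterexamples included, by the same argument. The
proof needs no solvability theorem, no classification of fusion categories of
dimension $pq^2$, and no reconstruction theorem for quantum groups.
\end{abstract}

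\maketitle

\section{Introduction}

A braided fusion category is group-theoretical exactly when it can be
de-equivariantized to a pointed category \cite{NNW}, and it then has a
description in terms of finite groups and cocycles. The task in classifying
integral modular categories of a given dimension is therefore to find those
that are not group-theoretical. There are none in prime power dimension
\cite{DGNO1}. Examples of dimension $4q^2$ come from Tambara--Yamagami
categories \cite{GNN} and, for $q=3$, from a quantum group \cite{NR}.

Bruillard, Galindo, Hong, Kashina, Naidu, Natale, Plavnik and Rowell treated
dimensions $pq^4$ and $p^2q^2$ in \cite[Theorem 1.1]{BGH}. The second of their
three assertions says that an integral modular category of odd dimension
$p^2q^2$ is group-theoretical. \emph{This assertion is false}: there is a
counterexample of dimension $225$ (Remark \ref{rem:false}). Galindo, Plavnik
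and Rowell \cite{GPR} corrected it, prompted by modular data found in
\cite{ABPP}. We prove the following theorem. Parts (a) and (c) are the first
and third assertions of \cite{BGH}, and part (b) is the correction of the
second.

\begin{theorem}\label{main}
Let $p$ and $q$ be distinct primes.
\begin{enumerate}
\item Every integral modular category of dimension $pq^4$ is
group-theoretical.
\item Suppose that $p<q$ are odd. A non-group-theoretical integral modular
category of dimension $p^2q^2$ exists if and only if $p\mid q+1$. In that case
these categories are exactly the members of the family $\G(p,q)$.
\item Let $\C$ be a non-group-theoretical integral modular category of
dimension $4q^2$. Either $\C$ is braided equivalent to $\E(\zeta,\pm)$ for an
elliptic quadratic form $\zeta$ on $\ZZ_q\times\ZZ_q$, or $q=3$ and $\C$ is
twist-equivalent to $\C(\mathfrak{sl}_3,v,6)$ or
$\bar\C(\mathfrak{sl}_3,v,6)$, where $v=e^{\pi i/6}$.
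\end{enumerate}
\end{theorem}

The family $\G(p,q)$, introduced in \cite{GPR}, is obtained by gauging a
rotation of order $p$ of the anisotropic plane over $\F_q$. It is defined in
Section \ref{sec:p2q2}, where we also recall the categories $\E(\zeta,\pm)$ of
\cite{GNN}. The categories of dimension $36$ and twist-equivalence are
recalled in Subsection \ref{sec:36}.

The proof in \cite{BGH}, as repaired in \cite{GPR}, runs through the possible
numbers of invertible objects. It relies on the solvability of fusion
categories of dimension $p^aq^b$ \cite{ENO2}, the group-theoretical property of
integral nilpotent modular categories \cite{DGNO1}, the Jordan--Larson
classification \cite{JL}, and the Kazhdan--Wenzl theorem \cite{KW}. We use none
of these. Instead we de-equivariantize once, by a maximal Tannakian
subcategory $\Rep(G)$. One orthogonality relation for the $S$-matrix shows that
the trivial component is pointed, with group of simple objects $A$. A simple
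object of degree $g$ then has squared dimension $|(g-1)A|$. This settles
dimension $pq^4$ in a few lines and reduces dimension $p^2q^2$ to the rotations
of a plane. In dimension $36$ we count: there are at most three categories left
to identify, and we exhibit three.

The trivial component just mentioned is the \emph{core} of \cite{DGNO2}. Natale
\cite{Na} proved that it is pointed for every integral weakly
group-theoretical braided category. Part (a) has been generalized in
\cite{DLD,DN}, and by Yu \cite{Yu}, who uses Natale's theorem and the
It\^o--Michler theorem to treat all integral modular categories whose simple
objects have dimensions that are powers of one prime. We do not use these
results either. The sources of individual arguments are given where they occur.

\section{Some general results}

We work over $\mathbb C$, refer to \cite{EGNO} for terminology, and write
$d_X=\FPdim(X)$. Theorem \ref{main} does not depend on the ribbon structure, so
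we give each integral braided fusion category its canonical one, in which $X$
has dimension $d_X$ \cite[Propositions 8.23 and 8.24]{ENO1}. Braided
equivalences preserve the resulting twists $\theta_X$.

For a simple object $X$, let $\Stab(X)$ be the group of invertible objects $a$
with $a\ot X\cong X$. Its elements are the invertible constituents of
$X\ot X^*$, and each occurs once.

Let $\B$ be an integral modular category, with pointed part $\B_{pt}$ and
adjoint subcategory $\B_{ad}$. Then $\B_{ad}$ centralizes $\B_{pt}$
\cite[Corollary 6.8]{GN}, and $d_X^2$ divides $\FPdim(\B)$ for every simple $X$
\cite[Lemma 1.2]{EG}. The $S$-matrix, normalized by $S_{X,\one}=d_X$, is
symmetric and has orthogonal rows of squared length $\FPdim(\B)$. Each
$S_{X,Y}/d_X$ is an algebraic integer. Since twists are roots of unity, the
twist equation expresses $S_{X,Y}$ as a sum of $d_Xd_Y$ roots of unity. For
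these facts see \cite[Chapter 8]{EGNO}.

A pointed modular category has the form $\C(A,Q)$, where $(A,Q)$ is a
\textbf{metric group}: $A$ is a finite abelian group and
$Q\colon A\to\mathbb C^\times$ is a quadratic form whose bicharacter
$\beta(a,b)=Q(a+b)/Q(a)Q(b)$ is nondegenerate. Here $Q$ is the twist and
$\beta$ is the double braiding. Tannakian subcategories correspond to
\textbf{isotropic} subgroups, those on which $Q=1$, and braided
autoequivalences correspond to isometries.

By a \textbf{crossed extension} of a braided category $\B$ by a finite group
$G$ we mean a faithfully graded braided $G$-crossed fusion category
$\D=\bigoplus_{g\in G}\D_g$ with $\D_e=\B$. In particular, $G$ acts on $\D$ and
there are crossed braidings $c_{X,Y}\colon X\ot Y\to g(Y)\ot X$ for
$X\in\D_g$. We quote three general theorems.

\begin{theorem}[{\cite[Section 4.4]{DGNO2}}]\label{deeq}
Let $\Rep(G)$ be a Tannakian subcategory of an integral modular category $\C$.
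The de-equivariantization $\D=\C_G$ is an integral crossed extension of a
modular category $\D_e$ of dimension $\FPdim(\C)/|G|^2$, and $\C\cong\D^G$ as
braided categories. Tannakian subcategories of $\C$ containing $\Rep(G)$
correspond bijectively to $G$-stable Tannakian subcategories of $\D_e$.
Conversely, the equivariantization of an integral crossed extension of a
modular category is integral and modular.
\end{theorem}

\begin{theorem}[{\cite[Theorem 7.2]{NNW}}]\label{gt}
A braided fusion category $\C$ is group-theoretical if and only if $\C_G$ is
pointed for some Tannakian subcategory $\Rep(G)\subseteq\C$.
\end{theorem}

\begin{theorem}[{\cite[Theorem 7.12 and Section 8]{ENO3}; see also
\cite{CGPW}}]\label{ext}
Let a finite group $G$ act by isometries on a metric group $(A,Q)$. Suppose
that $H^2(G,A)$, $H^3(G,A)$ and $H^4(G,\mathbb C^\times)$ vanish. Then crossed
extensions of $\C(A,Q)$ inducing this action exist, and they are parametrized
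up to equivalence by a torsor over $H^3(G,\mathbb C^\times)$.
\end{theorem}

Our first lemma supplies Tannakian subcategories. The vanishing argument in it
is Burnside's, in the form of \cite[Lemma 7.1]{ENO2}, and the use of twists to
exclude fixed points comes from \cite[Lemma 5.4]{M}. Related arguments with
stabilizers and coprime dimensions appear in \cite{BGH,NP,Yu}.

\begin{lemma}\label{boson}
Let $\B$ be an integral modular category whose dimension divides $pq^4$ or
$p^2q^2$. If $\B$ is not pointed, then it has a nontrivial Tannakian
subcategory that is stable under all braided autoequivalences.
\end{lemma}

\begin{proof}
Let $L$ be the group of invertible objects of $\B_{ad}$. As $L$ centralizes
$\B_{ad}$,
\begin{equation}\label{twist}
\theta_{a\ot X}=\theta_a\theta_X\qquad (a\in L,\ X\in\Irr(\B_{ad})).
\end{equation}
Thus $\theta|_L$ is a character, with values $\pm1$ because
$\theta_a^2=c_{a,a}^2=1$. Its kernel spans a Tannakian subcategory that is
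stable under all braided autoequivalences. Assume that the kernel is trivial;
we show that $\B$ is pointed. We have $|L|\le2$, and \eqref{twist} shows that
every simple object of $\B_{ad}$ has trivial stabilizer.

Suppose that $\B_{ad}$ has a non-invertible simple object $X$, and let $r$ be a
prime dividing $d_X$. The only invertible constituent of $X\ot X^*$ is $\one$.
Counting dimensions modulo $r$, we find a non-invertible constituent
$Y\in\B_{ad}$ with $r\nmid d_Y$. Since $d_X^2$ and $d_Y^2$ divide $\FPdim(\B)$,
this forces $\FPdim(\B)=p^2q^2$. Every non-invertible simple object then has
dimension $p$ or $q$, and $\{d_X,d_Y\}=\{p,q\}$.

We claim that $S_{U,V}=0$ for all simple $U,V$ with $d_U=p$ and $d_V=q$. Put
$\alpha=S_{U,V}/pq$. It is an algebraic integer, because $p\alpha$ and
$q\alpha$ are. It is an average of roots of unity, so its conjugates have
modulus at most $1$. Finally $|\alpha|<1$, since row $U$ has length $pq$ and
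$S_{U,\one}\ne0$. Hence the norm of $\alpha$ is zero, proving the claim.

Now consider the orthogonality relation
\[
\sum_{Z\in\Irr(\B)}S_{X,Z}\overline{S_{Y,Z}}=0.
\]
If $Z$ is not invertible, its term vanishes by the claim. If $Z$ is invertible,
it centralizes $X$ and $Y$, so its term equals $pq$. The sum is therefore
positive, a contradiction.

So $\Irr(\B_{ad})=L$. For any simple $Z\in\B$, the object $Z\ot Z^*$ is then a
sum of distinct elements of $L$. Hence $d_Z^2\le2$, and $d_Z=1$ by integrality.
\end{proof}

The second lemma is the pointed case of the rank formula for crossed extensions
(see \cite{Bi}). It has a direct proof.

\begin{lemma}\label{stab}
Let $\D$ be a crossed extension of a pointed modular category $\C(A,Q)$ by $G$,
and let $g\in G$. The simple objects $X$ of $\D_g$ form a single $A$-orbit, and
\[
d_X^2=|(g-1)A|=[A:A^g].
\]
\end{lemma}

\begin{proof}
If $X,Y\in\D_g$ are simple, then $Y\ot X^*\in\D_e$ contains some $a\in A$, so
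$Y\cong a\ot X$. Also $X\ot X^*\in\D_e$, so $\Stab(X)\subseteq A$ and
$d_X^2=|\Stab(X)|$. The crossed braiding gives
$a\ot X\cong X\ot a\cong g(a)\ot X$, whence $(g-1)A\subseteq\Stab(X)$.

For the opposite bound, let $b\in A^g$ and fix an isomorphism
$u\colon g(b)\to b$. The automorphism $(u\ot\id_X)\,c_{X,b}\,c_{b,X}$ of the
simple object $b\ot X$ is a nonzero scalar $m(X)$. By naturality it depends
only on the isomorphism class of $X$. The two hexagon axioms give
$m(a\ot X)=\beta(a,b)\,m(X)$ for $a\in A$, so $\beta(a,b)=1$ when
$a\in\Stab(X)$. Thus $\Stab(X)\subseteq(A^g)^\perp$. Since $\beta$ is
nondegenerate, $(A^g)^\perp$ has order $[A:A^g]=|(g-1)A|$.
\end{proof}

\begin{proposition}\label{reduce}
Let $\C$ be a non-group-theoretical integral modular category of dimension
$pq^4$ or $p^2q^2$. Then $\C\cong\D^G$ for a crossed extension $\D$ of a pointed
modular category $\C(A,Q)$ in which $A$ has no nonzero $G$-stable isotropic
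subgroup. Moreover, there are $g\ne e$ in $G$ and an integer $d>1$ such that
\begin{equation}\label{key}
\FPdim(\C)=|G|^2\,|A|=(|G|\,d)^2\,|A^g|.
\end{equation}
\end{proposition}

\begin{proof}
Choose a maximal Tannakian subcategory $\Rep(G)\subseteq\C$ and let $\D=\C_G$.
By Theorem \ref{deeq}, $\D_e$ has no nontrivial $G$-stable Tannakian
subcategory. By Lemma \ref{boson} it is pointed, say $\D_e=\C(A,Q)$, and the
statement on isotropic subgroups follows. By Theorem \ref{gt}, $\D$ has a
non-invertible simple object $X$, necessarily of degree $g\ne e$. Put $d=d_X$
and apply Lemma \ref{stab}.
\end{proof}

\section{Dimension $pq^4$}

\begin{theorem}\label{pq4}
For distinct primes $p$ and $q$, every integral modular category of dimension
$pq^4$ is group-theoretical.
\end{theorem}

\begin{proof}
Otherwise \eqref{key} forces $|G|=d=q$, so $|A|=pq^2$ and $|A^g|=p$. But $g$ has
order $q$, so $|A^g|\equiv|A|\equiv0\pmod q$, a contradiction.
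\end{proof}

\section{Dimension $p^2q^2$}\label{sec:p2q2}

For a prime $q$, let $N(x)=x^{q+1}$ be the norm from $\F_{q^2}$ to $\F_q$, and
put $Q_q(x)=e^{2\pi iN(x)/q}$. Then $(\F_{q^2},Q_q)$ is a metric group with no
nonzero isotropic subgroup. If $p$ is a prime dividing $q+1$, the subgroup
$\mu_p\subseteq\F_{q^2}^\times$ of order $p$ consists of elements of norm one,
so it acts isometrically by multiplication. We denote by $\G(p,q)$ the set of
braided equivalence classes of the categories $\D^{\mu_p}$, where $\D$ is a
crossed extension of $\C(\F_{q^2},Q_q)$ inducing this action. If $p\nmid q+1$,
we let $\G(p,q)$ be empty.

\begin{lemma}\label{plane}
Let a group $G$ of prime order $p\ne q$ act isometrically on a metric group
$(A,Q)$ of order $q^2$. Suppose that $A^G=0$ and that $A$ has no nonzero
$G$-stable isotropic subgroup. Then $p\mid q+1$, and there is an isometry
$(A,Q)\cong(\F_{q^2},Q_q)$ that carries $G$ to $\mu_p$.
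\end{lemma}

\begin{proof}
Suppose that $q$ is odd. If $A$ were cyclic, $qA$ would be stable and
isotropic. So $A$ is a nondegenerate quadratic plane over $\F_q$. An isometry
of determinant $-1$ of such a plane is a reflection and has a nonzero fixed
vector, so $G\subseteq SO(A)$. The plane is not hyperbolic, because $SO(A)$
would then preserve both isotropic lines. It is therefore the unique
anisotropic plane $(\F_{q^2},N)$, whose special orthogonal group is the group
of the $q+1$ elements of norm one.

Suppose that $q=2$. Then $A$ has a nontrivial automorphism of odd order, so
$A\cong\F_4$, $p=3$, and $G=\mu_3$ permutes the nonzero elements transitively.
On these $Q$ has a constant value $t\ne1$. For distinct nonzero $a,b$ we get
$t^{-1}=\beta(a,b)=\pm1$. Hence $t=-1$, that is, $Q=Q_2$.
\end{proof}

\begin{theorem}\label{p2q2}
For distinct primes $p$ and $q$, the non-group-theoretical integral modular
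categories of dimension $p^2q^2$ are exactly the members of
$\G(p,q)\cup\G(q,p)$. If $p\mid q+1$, then $1\le|\G(p,q)|\le p$.
\end{theorem}

\begin{proof}
Let $\C$ be non-group-theoretical and apply Proposition \ref{reduce}. After
exchanging $p$ and $q$ if necessary, \eqref{key} gives $|G|=p$, $d=q$,
$|A|=q^2$ and $A^g=0$. By Lemma \ref{plane}, $\C\in\G(p,q)$.

Conversely, let $p\mid q+1$, $G=\mu_p$ and $A=\F_{q^2}$. The groups $H^2(G,A)$
and $H^3(G,A)$ vanish because $p\ne q$. As $G$ is cyclic,
$H^4(G,\mathbb C^\times)=0$ and $|H^3(G,\mathbb C^\times)|=p$. Theorem
\ref{ext} gives $1\le|\G(p,q)|\le p$.

Let $\C=\D^G\in\G(p,q)$. By Lemma \ref{stab}, each $\D_g$ with $g\ne e$ has a
single simple object, of dimension $q$. Hence $\C$ is an integral modular
category of dimension $p^2q^2$. The only $G$-invariant invertible object of
$\D$ is $\one$, so $\C_{pt}=\Rep(G)$.

Let $\Rep(H)\subseteq\C$ be a nontrivial Tannakian subcategory. By Theorem
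\ref{deeq}, $|H|$ divides $pq$, so $H$ has a nontrivial linear character. Thus
$\Rep(H)$ contains $\C_{pt}=\Rep(G)$. Since $A$ has no nonzero isotropic
subgroup, Theorem \ref{deeq} gives $\Rep(H)=\Rep(G)$. The only
de-equivariantizations of $\C$ are therefore $\C$ and $\D$. Neither is pointed,
so $\C$ is not group-theoretical by Theorem \ref{gt}.
\end{proof}

\begin{remark}\label{rem:false}
The set $\G(3,5)$ is nonempty, and its members are non-group-theoretical of odd
dimension $225$. This disproves the second assertion of
\cite[Theorem 1.1]{BGH}. The error there is a sign \cite{GPR}. Case (viii) of
the proof of \cite[Theorem 4.2]{BGH} reduces the Gauss sum to the contribution
of the objects of dimensions $1$ and $p$, and takes its value to be $pq$. For a
member of $\G(p,q)$, that contribution is
$p\sum_xQ_q(x)=p\,(1-(q+1))=-pq$.
\end{remark}

Let $q$ be odd and let $\zeta$ be a nondegenerate quadratic form on
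$A=\ZZ_q\times\ZZ_q$. We recall the following from
\cite[Sections 4 and 5]{GNN}. The center of the Tambara--Yamagami category
$\TY(A,\zeta,\pm1/q)$ has $2q^2$ invertible objects, and hence a unique pointed
subcategory of dimension $q^2$. The centralizer of this subcategory is the
modular category $\E(\zeta,\pm)$. It is group-theoretical if and only if
$\zeta$ is hyperbolic. The next proof follows the last step of
\cite[Theorem 4.9]{BGH}.

\begin{theorem}\label{two}
If $q$ is odd, every member of $\G(2,q)$ is braided equivalent to
$\E(\zeta,\pm)$ for an elliptic form $\zeta$.
\end{theorem}

\begin{proof}
Write the category as $\C=\D^G$ with $|G|=2$. The trivial component of $\D$ is
pointed with group $A=\ZZ_q\times\ZZ_q$, and the other component has one simple
object. Hence $\D\cong\TY(A,\zeta,\pm1/q)$ for some $\zeta$ \cite{TY}. There is
a braided equivalence $\Z(\D)\cong\C\boxtimes\D_e^{\rev}$
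\cite[Corollary 3.30]{DMNO}. The second factor is pointed of dimension $q^2$
and has centralizer $\C$, so $\C\cong\E(\zeta,\pm)$. As $\C$ is not
group-theoretical, $\zeta$ is elliptic.
\end{proof}

\subsection{Modular categories of dimension 36}\label{sec:36}

It remains to identify the members of $\G(3,2)$, of which there are at most
three. They are easy to recognize.

\begin{lemma}\label{recognize}
An integral modular category $\C$ of dimension $36$ with
$\C_{pt}\cong\Rep(\ZZ_3)$ belongs to $\G(3,2)$.
\end{lemma}

\begin{proof}
De-equivariantize by $\C_{pt}=\Rep(G)$. The trivial component is integral of
dimension $4$, hence pointed, say $\C(A,Q)$. Since $G$ is cyclic, a nonzero
element of $A^G$ would admit an equivariant structure and give an invertible
object of $\C$ outside $\Rep(G)$. So $A^G=0$. The only nonzero $G$-stable
subgroup is then $A$, which is not isotropic, and Lemma \ref{plane} applies.
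\end{proof}

Let $\cS=\C(\mathfrak{sl}_3,v,6)$ with $v=e^{\pi i/6}$, also known as
$SU(3)_3$. We use its standard data; see \cite[Section 3.3]{BK} and
\cite[Example 4.14]{NR}. It is an integral modular category of dimension $36$,
graded by $\ZZ_3$, with simple objects
\[
\one,\ J,\ J^2,\ Y\in\cS_0,\qquad J^kX\in\cS_1,\qquad J^kX^*\in\cS_2
\qquad(k=0,1,2).
\]
Here $X$, $J$ and $Y$ have highest weights $(1,0)$, $(3,0)$ and $(1,1)$ and
dimensions $2$, $1$ and $3$, and $X\ot X\cong X^*\oplus JX^*$. With
$\eta=e^{4\pi i/9}$, the twists satisfy $\theta_J=1$ and
$\theta_{J^kX}=\eta^{1+3k}$. Consequently $\cS_{pt}\cong\Rep(\ZZ_3)$, the double
braiding of $J$ with an object of degree $i$ is $\eta^{3i}$, and
$\theta^3=\eta^3$ on all simple objects of dimension $2$.

The following definitions are from \cite[Section 4.1]{BGH}. Two graded fusion
categories are \textbf{twist-equivalent} if they become equivalent as graded
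fusion categories after the associator of one is multiplied by a $3$-cocycle on
the grading group. Let $\chi$ be the normalized symmetric $2$-cocycle on
$\ZZ_3$ given by $\chi(1,1)=\chi(1,2)=J^2$ and $\chi(2,2)=\one$. The category
$\bar\cS=\bar\C(\mathfrak{sl}_3,v,6)$ is $\cS$ with the tensor product
\[
U\mathbin{\bar\ot}V=\chi(i,j)\ot U\ot V\qquad(U\in\cS_i,\ V\in\cS_j).
\]
On objects $U,V,W$ of degrees $i,j,k$, its associator is an isomorphism
\begin{equation}\label{omega}
\chi(i+j,k)\ot\chi(i,j)\longrightarrow\chi(i,j+k)\ot\chi(j,k)
\end{equation}
depending only on the degrees, followed by the braiding $c_{\chi(j,k),U}$. Any
isomorphisms \eqref{omega} for which the pentagon holds are allowed. Two
choices differ by a $3$-cocycle, so they give twist-equivalent categories.

We now construct a modular category whose underlying fusion category is
$\bar\cS$. Its existence is known from braided zesting \cite{DGPRZ1}, and our
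construction is an instance of the condensed fiber product of \cite{DGPRZ2}.

\begin{theorem}\label{thirtysix}
The set $\G(3,2)$ has exactly three members: $\cS$, $\cS^{\rev}$, and a category
$\T$ that is tensor equivalent to $\bar\cS$ for a suitable choice of
\eqref{omega}.
\end{theorem}

\begin{proof}
Let $\cP$ be the category of $\ZZ_9$-graded vector spaces with trivial
associator, simple objects $\delta_n$, and braiding
$c_{\delta_m,\delta_n}=\eta^{-mn}$. Let $\tilde\cS\subseteq\cS\boxtimes\cP$ be
the fusion subcategory spanned by the objects $U\boxtimes\delta_n$ with
$n\equiv\deg U\pmod3$. The invertible object $z=J^{-1}\boxtimes\delta_3$ has
order $3$ and trivial twist. Its double braiding with such an object
$U\boxtimes\delta_n$ is $\eta^{-3n}\eta^{-6n}=1$. So $z$ generates a copy of
$\Rep(\ZZ_3)$ that centralizes $\tilde\cS$. The de-equivariantization $\T$ is
therefore braided, and the free module functor $F\colon\tilde\cS\to\T$ is a
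braided tensor functor with $F(z)\cong\one$.

Tensoring with $z$ shifts $n$ by $3$, so it acts freely on $\Irr(\tilde\cS)$,
and $F$ induces a bijection from the orbits to $\Irr(\T)$. Choose the lifts
$s(0)=0$, $s(1)=4$, $s(2)=2$ of $\ZZ_3$ to $\ZZ_9$. Then
\[
\Phi(U)=F(U\boxtimes\delta_{s(i)})\qquad(U\in\cS_i)
\]
defines a dimension-preserving equivalence of abelian categories $\cS\to\T$.
It restricts to a braided tensor functor on $\cS_0$.

We first identify the tensor structure. The element $t(i,j)=s(i)+s(j)-s(i+j)$
is $6$ when $\chi(i,j)=J^2$, and $0$ otherwise. Since
$F(\one\boxtimes\delta_3)\cong\Phi(J)$, we may fix isomorphisms
$\varphi_{ij}\colon F(\one\boxtimes\delta_{t(i,j)})\to\Phi(\chi(i,j))$. They
give
\[
\Phi(U)\ot\Phi(V)\cong F(\one\boxtimes\delta_{t(i,j)})\ot\Phi(U\ot V)
\xrightarrow{\ \varphi_{ij}\ot\id\ }\Phi(U\mathbin{\bar\ot}V).
\]
Transport the associator of $\T$ along these maps. In the two bracketings of
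$\Phi(U)\ot\Phi(V)\ot\Phi(W)$, every $\varphi$ is applied to the left of $U$
except $\varphi_{jk}$. By naturality of the braiding,
\[
\id_{\Phi(U)}\ot\varphi_{jk}
=c_{\Phi(\chi(j,k)),\Phi(U)}\circ(\varphi_{jk}\ot\id_{\Phi(U)})\circ
c_{F(\one\boxtimes\delta_{t(j,k)}),\Phi(U)}^{-1}.
\]
The left factor is the image of $c_{\chi(j,k),U}$, and the right factor is the
scalar $\eta^{t(j,k)s(i)}$. So the transported associator is an isomorphism
\eqref{omega} depending only on $i,j,k$, followed by $c_{\chi(j,k),U}$. Thus
$\T\cong\bar\cS$ as graded fusion categories.

Next, suppose that a simple object $\Phi(U)$ centralizes $\T$. Its double
braiding with $\Phi(J)$ is $\eta^{3\deg U}$, so $U\in\cS_0$. As $s(0)=0$, its
double braiding with any $\Phi(V)$ is then the image of that of $U$ and $V$.
Hence $U$ centralizes $\cS$, and $U\cong\one$. So $\T$ is an integral modular
category of dimension $36$, with $\T_{pt}\cong\cS_{pt}\cong\Rep(\ZZ_3)$.

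By Lemma \ref{recognize}, the categories $\cS$, $\cS^{\rev}$ and $\T$ belong to
$\G(3,2)$. The twist of $\Phi(U)$ is $\theta_U\eta^{-s(i)^2}$, and
$s(i)^2\equiv1\pmod3$ for $i\ne0$. On simple objects of dimension $2$, the cube
of the twist is therefore $\eta^3$ in $\cS$, $\eta^{-3}$ in $\cS^{\rev}$, and
$1$ in $\T$. The three categories are pairwise inequivalent as braided
categories, and by Theorem \ref{p2q2} there are no others.
\end{proof}

\subsection{Conclusions}

We can now assemble the proof of Theorem \ref{main}. Part (a) is Theorem
\ref{pq4}. If $p<q$ are odd, then $q\nmid p+1$, so $\G(q,p)$ is empty and part
(b) follows from Theorem \ref{p2q2}.

For part (c), Theorem \ref{p2q2} places $\C$ in $\G(2,q)$ or in $\G(q,2)$, and
the latter set is empty unless $q=3$. In the first case Theorem \ref{two}
applies. In the second, Theorem \ref{thirtysix} shows that $\C$ is tensor
equivalent to $\cS$ or to $\bar\cS$, since $\cS^{\rev}$ and $\cS$ have the same
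underlying fusion category. This gives the required twist-equivalence and
completes the proof. It also determines the exceptional categories of dimension
$36$ up to braided equivalence, which is more than part (c) asks.

\end{document}
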